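\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\B{\mathcal B}
\newenvironment{algo}[1]
{\par\medskip\hrule\smallskip\noindent\textbf{Algorithm} #1\par\smallskip\hrule\smallskip
 \noindent\texttt{for each $j$ in parallel do}\par\noindent\ignorespaces}
{\par\smallskip\hrule\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Short proofs on minimal digit sets\\[1mm] for parallel addition}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\beta$ be an algebraic integer with minimal polynomial $f$. Frougny,
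Pelantov\'a and Svobodov\'a proved that parallel addition in base $\beta$ on a set
of consecutive integer digits requires at least $|f(1)|$ digits, and at least
$|f(1)|+2$ if $\beta>1$. We prove this theorem, for all algebraic numbers, by
making two small changes to a block of equal digits: we lengthen it by one digit,
and we move its middle digit by one unit. The same method yields a stronger bound,
which is also attained in rational bases. We then recover all the minimal
alphabets found by these authors.
\end{abstract}

\section{Introduction}

In ordinary addition, a carry may travel along the whole length of the summands.
Avizienis~\cite{Av} showed in 1961 that extra digits remove this obstacle: each
digit of the sum can then be read from a bounded window of the input. For a
positive integer base, one extra digit is enough, see~\cite{ChRo,Pa}. For an
algebraic base $\beta$, some integer alphabet allows such a parallel addition
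exactly when no conjugate of $\beta$ has modulus one~\cite{FPS11,FHPS}.

The number of digits needed was studied by Frougny, Pelantov\'a and
Svobodov\'a~\cite{FPS}. Their main theorem~\cite[Theorem~3.4]{FPS} concerns an
algebraic integer $\beta$ with minimal polynomial $f$. It gives the lower bound
$|f(1)|$, and the bound $|f(1)|+2$ when $\beta>1$. They also prove the bound
$\lceil\beta\rceil$ for $\beta>1$, and find the minimal alphabets for several
families of bases.

Their proof examines the digit $\bar x$ that is output inside a long block of
digits $x$. By summing geometric series, they determine the value of the output at
the left end of the block. A linear system in the power basis of $\Z[\beta]$ then
gives $\bar x\equiv x \pmod{f(1)}$. Two further estimates with infinite series show
that, for the largest digit $x$, the digit $\bar x$ is neither the largest nor the
smallest one. The closest later work is that of Legersk\'y~\cite{Le}, who extends
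the theorem to certain alphabets in $\Z[\beta]$. He quotes the congruence modulo
$\beta-1$ from~\cite{FPS} and uses the same estimates. We know of no other proof.

We keep the digit $\bar x$ and the final count from~\cite{FPS}, and replace all
the computations. We compare two nearly equal inputs, so that the unknown output
at the ends of the block cancels. The congruence becomes an instance of casting
out nines, and both inequalities come from changing one input digit. Changing a
single site is a known way to test conservation laws of cellular automata, see
Hattori and Takesue~\cite{HaTa} and Pivato~\cite{Pi}. The only outside result we
use is Gauss's lemma.

The main theorem is proved in Section~\ref{lower}, without the hypothesis that
$\beta$ is an algebraic integer. The same section obtains the bound
$\lceil\beta\rceil$ by counting strings, where~\cite{FPS} appeals to a theorem of
Erd\H{o}s and Komornik~\cite{ErKo}.

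The remaining sections show that the method also gives the list of minimal
alphabets of~\cite{FPS}. In Section~\ref{conv}, comparing two inputs shows how to
translate an alphabet. This leads to a stronger lower bound, which we have not
seen in the literature, and which replaces the separate impossibility proofs that
\cite{FPS} needs for rational bases. Section~\ref{rat} treats integer and rational
bases and their roots, and Section~\ref{quad} treats quadratic Pisot units. The
algorithms there are those of~\cite{FPS}, one of them slightly modified; we verify
them in full.

\section{Preliminaries}

\subsection{Numeration systems}

The \emph{base} $\beta$ is an algebraic number with $|\beta|>1$. Its minimal
polynomial $f$ is normalized to have coprime integer coefficients and a positive
leading coefficient. Thus $f$ is monic when $\beta$ is an algebraic integer. Being
irreducible, $f$ does not vanish at $1$.

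An \emph{alphabet} is a finite set of integers containing $0$, and $[m,M]$ stands
for $\{m,\ldots,M\}$. A string of integers $u=(u_j)_{j\in\Z}$ is \emph{finite} if
only finitely many $u_j$ are non-zero. We then identify it with
$u(X)=\sum u_jX^j$, so that $u(\beta)$ is its value and $u(1)$ is its digit sum.
By Gauss's lemma, finite strings satisfy
\begin{equation}\label{gauss}
u(\beta)=v(\beta)\quad\Longleftrightarrow\quad
u-v=fq\ \text{ for some } q\in\Z[X,X^{-1}].
\end{equation}

\subsection{Parallel addition}

\begin{definition}
A \emph{parallel conversion} from an alphabet $\B$ to an alphabet $\A$ is a map
$\varphi:\B^\Z\to\A^\Z$ of the form
$$\varphi(u)_j=\Phi(u_{j+t}\cdots u_{j-r}),\qquad
\Phi:\B^p\to\A,\quad r,t\ge0,\quad p=r+t+1,$$
such that $\Phi(0^p)=0$ and $\varphi(u)(\beta)=u(\beta)$ for every finite $u$. We
write $\B\to\A$ when such a map exists. The alphabet $\A$ \emph{allows parallel
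addition} if $\A+\A\to\A$. For $x\in\B$ we put
$$\bar x=\Phi(x^p),$$
and we call $x$ \emph{fixed} if $\bar x=x$.
\end{definition}

\begin{remark}\label{basic}
Parallel conversions can be composed. Hence, if $\A$ allows parallel addition,
then $N\A\to\A$ for every $N$-fold sum $N\A=\A+\cdots+\A$: split each digit into
$N$ digits of $\A$ by a fixed rule that splits $0$ into zeros, and perform $N-1$
additions. Also, the map $u\mapsto-\varphi(-u)$ shows that $\B\to\A$ implies
$-\B\to-\A$. For an alphabet $[m,M]\ne\{0\}$ we may therefore assume $m\le0<M$.
\end{remark}

\section{Lower bounds on the number of digits}\label{lower}

\begin{theorem}\label{main}
Let $\A=[m,M]$, $m\le 0<M$, allow parallel addition in an algebraic base $\beta$.
Then $\#\A\ge|f(1)|$. If $\beta$ or one of its conjugates is a positive real
number, then $\#\A\ge|f(1)|+2$.
\end{theorem}

We need two claims. They hold for any parallel conversion $\varphi$ between any
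alphabets $\B$ and $\A$.

\begin{claim}\label{congruence}
For every $x\in\B$ we have $\bar x\equiv x\pmod{f(1)}$.
\end{claim}

\begin{proof}
Setting $X=1$ in~\eqref{gauss} shows that $\varphi$ preserves digit sums modulo
$f(1)$. The string $\cdots00\,x^{p}\,00\cdots$ has the same windows of length $p$
as $\cdots00\,x^{p-1}\,00\cdots$, and one more, namely $x^p$. So lengthening the
block adds $x$ to the digit sum of the input, and $\bar x$ to that of the output.
\end{proof}

\begin{claim}\label{interior}
If $f$ has a root $\gamma>0$ and $x-1,x,x+1\in\B$, then $\min\A<\bar x<\max\A$.
\end{claim}

\begin{proof}
Let $u_j=x$ for $|j|<p$, and $u_j=0$ otherwise. The output digits whose window
contains position $0$ are those with $-t\le j\le r$, and they all equal $\bar x$.
Replace $u_0$ by $x\pm1$ and call the new output $v^\pm$. Only these $p$ output
digits can change. By~\eqref{gauss}, $\varphi$ preserves values at $\gamma$, so
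$$\pm1=\sum_{j=-t}^{r}(v^\pm_j-\bar x)\,\gamma^j .$$
As $\gamma>0$, some $v^+_j$ is larger than $\bar x$, and some $v^-_j$ is smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The alphabet $\B=\A+\A$ contains $M-1$, $M$ and $M+1$. For $x=M+1$ we have
$m\le\bar x<x$, so Claim~\ref{congruence} gives $|f(1)|\le x-\bar x\le\#\A$.

If $f$ has a positive root, take $x=M$. Then $m+1\le\bar x<x$ by
Claim~\ref{interior}, so Claim~\ref{congruence} gives
$|f(1)|\le x-\bar x\le\#\A-2$.
\end{proof}

The other general bound of~\cite{FPS} is obtained by counting.

\begin{theorem}\label{ceiling}
Let $\A=[m,M]$, $m\le 0<M$, allow parallel addition in a real base $\beta>1$. Then
$\#\A\ge\lceil\beta\rceil$.
\end{theorem}

\begin{proof}
By Remark~\ref{basic}, there is a parallel conversion from $[0,\lceil\beta\rceil]$
to $\A$. For each integer $i$ with $0\le i<\beta^n$, the greedy algorithm gives
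digits $0\le u_j<\beta$ such that $i-1<\sum_{j=0}^{n-1}u_j\beta^j\le i$. These
strings have distinct values, hence distinct images. The images vanish outside a
fixed set of $n+p-1$ positions. Thus $\beta^n\le(\#\A)^{n+p-1}$ for all $n$, and
$\beta\le\#\A$.
\end{proof}

By~\eqref{gauss}, the same proof gives $\#\A\ge\lceil\gamma\rceil$ for every real
conjugate $\gamma>1$ of an algebraic base. Reading strings backwards, it gives
$\#\A\ge\lceil1/\gamma\rceil$ for every conjugate $0<\gamma<1$.

\section{Conversion between translated alphabets}\label{conv}

In Claim~\ref{interior} we changed one digit of a block. Changing several digits
gives the next lemma. The case of a fixed digit is~\cite[Theorem~4.6]{FPS}.

\begin{lemma}\label{translate}
If $\varphi$ is a parallel conversion from $\B$ to $\A$ and $x\in\B$, then
$\B-x\to\A-\bar x$.
\end{lemma}

\begin{proof}
Let $\psi$ be given by the local rule
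$\Psi(y_1\cdots y_p)=\Phi\bigl((y_1+x)\cdots(y_p+x)\bigr)-\bar x$, which vanishes
at $0^p$. For a finite string $u$ over $\B-x$, let $w$ equal $x$ at the positions
at distance less than $p$ from the support of $u$, and $0$ elsewhere. Then
$$\psi(u)=\varphi(w+u)-\varphi(w).$$
Indeed, $w$ reads $x^p$ in every window that meets the support of $u$, and both
sides give the digit $0$ for any other window. Evaluating at $\beta$, we get
$\psi(u)(\beta)=u(\beta)$.
\end{proof}

The first consequence is a reduction due to~\cite[Proposition~4.2 and
Corollary~4.8]{FPS}. Following that paper, we call a parallel conversion from
$[0,K]$ to $[0,K-1]$ a \emph{greatest digit elimination} (GDE).

\begin{proposition}\label{gde}
Suppose that there is a GDE from $[0,K]$ to $[0,K-1]$, and let $0\le d\le K-1$.
The alphabet $[-d,K-1-d]$ allows parallel addition if $d=0$, if $d=K-1$, or if
the digits $d$ and $K-1-d$ are both fixed.
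\end{proposition}

\begin{proof}
Put $M=K-1-d$ and $\A=[-d,M]$, and suppose that $d$ and $M$ are fixed.
Lemma~\ref{translate} with $x=d$ gives $[-d,M+1]\to\A$. With $x=M$, after a change
of sign, it gives $[-d-1,M]\to\A$. Split a string over $\A+\A$, digit by digit and
sending $0$ to zeros, into one string over $\A$, $M$ strings over $\{0,1\}$ and
$d$ strings over $\{-1,0\}$. Add these $M+d$ strings to the first one in turn,
converting back to $\A$ after each step.

For $d=0$ this procedure uses only the GDE itself. The case $d=K-1$ follows from
it by a change of sign.
\end{proof}

The second consequence is a stronger lower bound. Define
$$h=h(\beta)=\min\Bigl\{\max_{j\in\Z}g_j\ :\ g\ne0
\text{ is a finite string of integers with } g(\beta)=0\Bigr\}.$$
We always have $h\ge0$, and $h\ge1$ if $f$ has a positive root. So the following
statement contains Theorem~\ref{main}.

\begin{theorem}\label{strong}
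Let $\A=[m,M]$, $m\le 0<M$, allow parallel addition. Then $\#\A\ge|f(1)|+2h$. If
moreover $m<0$, then $\A$ contains $[-h,h]$.
\end{theorem}

\begin{proof}
Take a parallel conversion from $\B=N\A$ to $\A$, and call $x$ \emph{inner} if
$[x-\#\A,\,x+\#\A]\subset\B$. For such an $x$, the number $c=M-\bar x+1$ lies in
$\B-x$. By Lemma~\ref{translate}, $c=v(\beta)$ for a finite string $v$ with all
digits at most $c-1$. The string $g(X)=v(X)-c$ has value $0$, all its digits are
at most $c-1$, and $g_0<0$. Hence $M-\bar x\ge h$. In the same way
$\bar x-m\ge h$.

For large $N$ there are $|f(1)|$ consecutive inner digits $x$. The corresponding
digits $\bar x$ are distinct by Claim~\ref{congruence}, and they lie in
$[m+h,M-h]$. This proves the bound. If $m<0$, then $x=0$ is inner for large $N$,
and $\bar x=0$ gives the second statement.
\end{proof}

Each algorithm below takes a string $z$ over $[0,K]$ and computes carries $q_j$
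from bounded windows, a window of zeros giving the carry $0$. Its output is
$v=z+gq$, where $g$ is a fixed Laurent polynomial with $g(\beta)=0$. To see that
it is a GDE, we only have to check that $0\le v_j\le K-1$. We write $\chi(P)=1$ if
the condition $P$ holds, and $\chi(P)=0$ otherwise. From now on, alphabets consist
of at least two consecutive integers.

\section{Integer and rational bases, and their roots}\label{rat}

Let $a>b\ge1$ be coprime integers. The integer bases are the case $b=1$.

\subsection{Base $a/b$}

\begin{theorem}\label{positive}
In base $a/b$, the least size of an alphabet allowing parallel addition is $a+b$.
The alphabets of this size that allow it are exactly $[0,a+b-1]$, its opposite,
and those containing $[-b,b]$. For $b=1$, these are all alphabets of size $a+1$.
\end{theorem}

\begin{algo}{GDE($a/b$): from $[0,a+b]$ to $[0,a+b-1]$.}
1.\quad $q_j:=\chi(z_j\ge a)$\\
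2.\quad $v_j:=z_j-aq_j+bq_{j-1}$
\end{algo}

\begin{proof}
We have $0\le z_j-aq_j\le a-1$, so the algorithm is a GDE. It fixes the digits
$0,\ldots,a-1$. By Proposition~\ref{gde}, the listed alphabets allow parallel
addition.

Since $|f(1)|=a-b$, the converse follows from Theorem~\ref{strong} once we know
that $h\ge b$. By~\eqref{gauss}, a non-zero string $g$ of value $0$ has digits
$g_j=bq_{j-1}-aq_j$ for some finite $q\ne0$. If $q$ has a positive digit, the
largest $j$ with $q_j>0$ gives $g_{j+1}\ge b$. Otherwise, the smallest $j$ with
$q_j<0$ gives $g_j\ge a$.
\end{proof}

\subsection{Base $-a/b$}

\begin{theorem}\label{negative}
In base $-a/b$, every alphabet of size $a+b$ allows parallel addition, and no
smaller one does.
\end{theorem}

We use a variant of the rule of~\cite{FPS} that can be written as one formula.

\begin{algo}{GDE($-a/b$): from $[0,a+b]$ to $[0,a+b-1]$.}
1.\quad $e_j:=\chi(z_j\ge b)$\\
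2.\quad $q_j:=\lfloor(z_j-be_{j-1})/a\rfloor$\\
3.\quad $v_j:=z_j-aq_j-bq_{j-1}$
\end{algo}

\begin{proof}
The number $z_j-be_{j-1}$ lies in $[0,2a-1]$ if $e_j=1$, and in $[-a,a-1]$ if
$e_j=0$. In both cases $e_j-q_j\in\{0,1\}$. Therefore
$$v_j=(z_j-be_{j-1}-aq_j)+b(e_{j-1}-q_{j-1})\in[0,a-1]+\{0,b\}.$$
A constant string with digit in $[0,a+b-1]$ has $q=0$, so all these digits are
fixed and Proposition~\ref{gde} applies. Minimality follows from
Theorem~\ref{main}, since $|f(1)|=a+b$.
\end{proof}

\subsection{Roots of integers}

\begin{remark}\label{power}
As is used in~\cite{FPS}, an alphabet allowing parallel addition in base $\beta^k$
also allows it in base $\beta$. It suffices to run the algorithm separately on
each residue class of positions modulo $k$.
\end{remark}

\begin{corollary}
If $\beta^k=\pm a$ for an integer $a\ge2$, then every alphabet of size $a+1$
allows parallel addition in base $\beta$. This size is minimal in the following
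cases:
\begin{enumerate}
\item $\beta=-1+\imath$ or $\beta=2\imath$, with $a=4$, and $\beta=\imath\sqrt2$,
with $a=2$;
\item $\beta=\sqrt[k]{a}>1$, where $a$ is not an $\ell$-th power of an integer for
any divisor $\ell\ge2$ of $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Remark~\ref{power} and the two preceding
theorems. For minimality we use Theorem~\ref{main}. In case~1, $f$ is $X^2+2X+2$,
$X^2+4$ or $X^2+2$, so $f(1)=a+1$.

In case~2, let $n=\deg f$ and $e=\gcd(n,k)$. All roots of the monic polynomial $f$
have modulus $\beta$, so $\beta^n=|f(0)|$ is an integer. Hence the algebraic
integer $\beta^e$ is rational, and thus an integer. Since $a=(\beta^e)^{k/e}$, we
get $e=k$. So $f=X^k-a$ and $|f(1)|+2=a+1$.
\end{proof}

\section{Quadratic Pisot units}\label{quad}

\subsection{The equation $\beta^2=a\beta-1$}

\begin{theorem}\label{minus}
Let $\beta>1$ satisfy $\beta^2=a\beta-1$ for an integer $a\ge3$. Every alphabet of
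size $a$ allows parallel addition, and no smaller one does.
\end{theorem}

\begin{algo}{GDE($\beta^2=a\beta-1$): from $[0,a]$ to $[0,a-1]$.}
1.\quad put $j$ in $S$ if $z_j=a$, or if $z_j=a-1\le\max(z_{j-1},z_{j+1})$\\
2.\quad put $j$ in $T$ if $z_j=a-2$ and both $j-1$ and $j+1$ are in $S$\\
3.\quad $q_j:=\chi(j\in S\cup T)$\\
4.\quad $v_j:=z_j-aq_j+q_{j-1}+q_{j+1}$
\end{algo}

\begin{proof}
If $j\in T$, then $v_j=0$. If $j\in S$, then either $z_j=a$, or $z_j=a-1$ and a
neighbor of $j$ is in $S$; so $0\le v_j\le2$. Any other $j$ has no neighbor in
$T$. It has no neighbor in $S$ if $z_j=a-1$, and at most one if $z_j=a-2$; so
$0\le v_j\le a-1$.

The digits $0,\ldots,a-2$ are fixed, hence Proposition~\ref{gde} covers every
alphabet of size $a$. Minimality follows from Theorem~\ref{main}, since
$|f(1)|+2=a$.
\end{proof}

\subsection{The equation $\beta^2=a\beta+1$}

\begin{theorem}
Let $\beta>1$ satisfy $\beta^2=a\beta+1$ for an integer $a\ge1$. Every alphabet of
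size $a+2$ allows parallel addition, and no smaller one does.
\end{theorem}

\begin{algo}{GDE($\beta^2=a\beta+1$), $a\ge2$: from $[0,a+2]$ to $[0,a+1]$.}
1.\quad $H_j:=\chi(z_j>a)$, \quad $Z_j:=\chi(z_j=0)$\\
2.\quad $s_j:=z_j+H_{j-1}+Z_{j+1}$\\
3.\quad $q_j:=\chi(s_j\ge a+2)-\chi(z_j=0\text{ and }H_{j+1}>H_{j-1})$\\
4.\quad $v_j:=z_j-aq_j+q_{j-1}-q_{j+1}$
\end{algo}

\begin{proof}
Minimality follows from Theorem~\ref{main}, since $|f(1)|=a$. If $a=1$, then
$\beta^2$ is a root of $X^2-3X+1$, and Theorem~\ref{minus} and Remark~\ref{power}
apply. Let $a\ge2$. From the algorithm we read
\begin{align*}
q_i=1&\ \Longrightarrow\ z_i>a,\ \text{ or }\ (z_i=a,\ z_{i+1}=0,\ z_{i-1}>a);\\
q_i=-1&\ \Longrightarrow\ z_i=0,\ z_{i+1}>a,\ z_{i-1}\le a.
\end{align*}
Put $y_j=z_j+q_{j-1}-q_{j+1}$, so that $v_j=y_j-aq_j$.
\begin{itemize}
\item Let $z_j>0$, so that $q_j\in\{0,1\}$. The implications show that
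$H_{j-1}-q_{j-1}$ and $Z_{j+1}+q_{j+1}$ lie in $\{0,1\}$. Hence
$s_j-2\le y_j\le s_j$. Moreover $y_j\ge0$, because $q_{j-1}=-1$ requires $z_j>a$;
and $y_j\le a+3$, because $q_{j+1}=-1$ requires $z_j\le a$. Thus $0\le v_j\le3$ if
$q_j=1$, and $0\le v_j\le a+1$ if $q_j=0$.
\item Let $z_j=0$, so that $q_j\in\{-1,0\}$. We have $q_{j-1}\ge H_{j-1}$, since
$q_{j-1}\ne-1$ and $H_{j-1}=1$ gives $s_{j-1}\ge a+2$. The implications also give
$H_{j+1}-q_{j+1}\in\{0,1\}$. If $q_j=0$, then $2\ge v_j\ge H_{j-1}-H_{j+1}\ge0$.
If $q_j=-1$, then $q_{j-1},q_{j+1}\in\{0,1\}$, so $a-1\le v_j\le a+1$.
\end{itemize}
So the algorithm is a GDE. The digits $0,\ldots,a$ are fixed, hence
Proposition~\ref{gde} covers every alphabet of size $a+2$.
\end{proof}

\section{Conclusions and comments}

We have reproved both lower bounds of~\cite{FPS} and every entry of its final
table. In each case the minimal size is $|f(1)|+2h$. The values of $h$ below
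follow from the lower bounds on $h$ given above and the fact that the resulting
sizes are attained.

\begin{center}
\begin{tabular}{|l|c|c|c|p{4.3cm}|}
\hline
Base & $|f(1)|$ & $h$ & Size & Alphabets of that size\\
\hline\hline
$a$, or $\sqrt[k]{a}$ with $k$ least & $a-1$ & $1$ & $a+1$ & all\\ \hline
$-a$ & $a+1$ & $0$ & $a+1$ & all\\ \hline
$-1+\imath$, \ $2\imath$ & $5$ & $0$ & $5$ & all\\ \hline
$\imath\sqrt2$ & $3$ & $0$ & $3$ & all\\ \hline
$\beta^2=a\beta-1$ & $a-2$ & $1$ & $a$ & all\\ \hline
$\beta^2=a\beta+1$ & $a$ & $1$ & $a+2$ & all\\ \hline
$a/b$ & $a-b$ & $b$ & $a+b$ & those of one sign, and those containing $[-b,b]$\\ \hline
$-a/b$ & $a+b$ & $0$ & $a+b$ & all\\ \hline
\end{tabular}
\end{center}

We have not tried to shorten the windows of the addition algorithms; this is done
in~\cite{FPS} for $\beta^2=a\beta-1$.

Claims~\ref{congruence} and~\ref{interior} do not require consecutive digits. Let
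$\A$ be any finite set of integers with $0\in\A$ and $\gcd\A=1$ that allows
parallel addition. By B\'ezout's identity, some $N\A$ contains two consecutive
integers, so a larger $N\A$ contains $|f(1)|+2$ consecutive integers. Applying the
claims to the middle $|f(1)|$ of them gives $|f(1)|$ distinct digits of $\A$, none
of them extreme when $f$ has a positive root. So Theorem~\ref{main} holds for
these digit sets as well, which includes~\cite[Proposition~3.10]{FPS}.

\end{document}
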